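\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{hyperref}

\tikzset{site/.style={circle,fill,inner sep=1.6pt},
  dual/.style={circle,draw,fill=white,inner sep=1.4pt},
  tail/.style={decorate,decoration={zigzag,amplitude=1.3pt,segment length=5pt}}}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}

\newcommand{\bW}{\overline{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\aver}[1]{\langle #1 \rangle}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_2)}

\title{A Direct Proof of Discrete Holomorphicity\\ in the Chiral Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

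\begin{document}
\maketitle

\begin{abstract}
\noindent
Ikhlef and Weston used quantum group symmetry to show that four lattice parafermions of the $\Z_N$ chiral Potts model obey twisted discrete Cauchy-Riemann equations. We prove these equations directly from the definition of the Boltzmann weights. Inside the sum over spins, all of them reduce to one identity, which is the first-order recursion defining the weight of a single edge. The proof covers every $N\geq 2$, arbitrary spectral parameters and both types of plaquette, and uses no representation theory. Conservation of the quantum group currents, the input of the original proof, follows as a consequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

The integrable chiral Potts model is a $\Z_N$-symmetric nearest-neighbour spin model whose weights solve the star-triangle relation~\cite{BPA}. Its spectral parameters lie on an algebraic curve, and in general the weights are not functions of a difference of these parameters. The model contains the Ising model at any temperature, as well as the critical Fateev-Zamolodchikov (FZ) clock model~\cite{FZ}. Algebraically, it arises from the cyclic representations of $\uq$ at a root of unity~\cite{BS,DJMM}.

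A lattice parafermion is the product of a spin and an adjacent disorder operator~\cite{KC,FK}. Rajabpour and Cardy~\cite{RajCardy} found, by computation for small $N$, that such operators satisfy discrete Cauchy-Riemann equations at the FZ point. Alam and Batchelor~\cite{AB} wrote these equations, for all $N$, as a first-order recursion for the FZ weights (see also~\cite{Ikh}). The extension to the chiral Potts model is the main theorem of Ikhlef and Weston~\cite{IW}: four parafermions, one for each of four quantum group generators, satisfy \emph{twisted} Cauchy-Riemann equations around both types of plaquette. Their proof combines the non-local currents of Bernard and Felder~\cite{BF} with the factorised R-matrix of Date, Jimbo, Miki and Miwa~\cite{DJMM}. It quotes the intertwining relations of the factors, expands each into eight diagrams, and cancels four of them. We know of no other proof for the chiral model. In particular, the categorical construction of currents in~\cite{Fendley} treats only weights with the difference property.

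Our aims are (i) to prove all eight equations of~\cite{IW} by one elementary computation, and (ii) to deduce the intertwining relations from the same computation. The operators and the equations are those of~\cite{IW}, and the idea of comparing a plaquette equation with a recursion is that of~\cite{AB}. What we add is that this comparison works on the whole chiral Potts curve, and for the four parafermions at once. They are labelled by two signs. When the equation is written with sines, one sign drops out and the other only exchanges the two sides.

Sections~\ref{sec:CP} and~\ref{sec:NL} define the model and the operators. Section~\ref{sec:CR} contains the proof and ends with the theorem. The remaining sections draw consequences. Section~\ref{sec:QG} recovers the conservation of the quantum group currents, and Section~\ref{sec:phys} recovers the near-critical and Ising forms of the equations. We conclude in Section~\ref{sec:conclu}.

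\section{The Chiral Potts Model}\label{sec:CP}

\subsection{Definitions}

Let $N\geq 2$ and $\w=e^{2i\pi/N}$. Each site $v$ of a square lattice carries a spin $a_v\in\Z_N$. Horizontal edges point to the right and vertical edges point down. An edge $e=(v\to w)$ has weight $W_e(a_v-a_w)$, with $W_e=W_{rs}$ if $e$ is horizontal and $W_e=\bW_{rs}$ if $e$ is vertical. The labels $r$ and $s$ refer to the NW--SE and NE--SW rapidity lines through the midpoint of $e$. Each line carries a point $(x,y,\mu)$ of the curve
\begin{equation}\label{eq:curve}
  x^N+y^N=k(1+x^Ny^N)\,,\qquad \mu^N(1-kx^N)=k'\,,\qquad k^2+k'^2=1\,.
\end{equation}
The weights are defined~\cite{BPA} by $W_{rs}(0)=\bW_{rs}(0)=1$ and
\begin{align}
  (y_r-x_s\w^n)\,W_{rs}(n) &= (\mu_r/\mu_s)\,(y_s-x_r\w^n)\,W_{rs}(n-1)\,,\label{eq:recW}\\
  (y_s-y_r\w^n)\,\bW_{rs}(n) &= \mu_r\mu_s\,(x_r\w-x_s\w^n)\,\bW_{rs}(n-1)\,.\label{eq:recWb}
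\end{align}
The curve makes them $N$-periodic, and has no other role in the proof. As in~\cite{IW}, we write
\begin{equation}\label{eq:param}
  x=e^{i(u+\phi)/N}\,,\qquad y=e^{i(u-\phi+\pi)/N}\,,\qquad \mu=e^{i(\bar\phi-\phi)/N}\,,
  \qquad \theta=u_s-u_r\,.
\end{equation}

\subsection{Crossing symmetry}\label{sec:crossing}

Let $s^*$ have parameters $(u_s-\pi,-\phi_s,-\bar\phi_s)$, so that $(x_{s^*},y_{s^*},\mu_{s^*})=(y_s/\w,\,x_s,\,1/\mu_s)$. Substituting $(s^*,r)$ for $(r,s)$ in the coefficients of~\eqref{eq:recWb} gives the coefficients of~\eqref{eq:recW}.

\subsection{Plaquettes}

An edge $e=(v\to w)$ and the two dual sites $d,d'$ next to it span a plaquette. We draw it as a rhombus with unit sides and angle $\theta$ at its left corner, and label the midpoints of its sides $\vec r_1,\dots,\vec r_4$ as in Figure~\ref{fig:plaq}. On each side, let $\alpha$ be the argument of the vector from the dual site to the spin site:
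\begin{equation}\label{eq:angles}
  \begin{array}{l|cccc}
    \text{direction} & \nearrow & \searrow & \swarrow & \nwarrow\\ \hline
    \alpha & \theta/2 & -\theta/2 & \theta/2-\pi & \pi-\theta/2\\
    \text{side of a $\bW$ plaquette} & \vec r_1 & \vec r_2 & \vec r_3 & \vec r_4\\
    \text{side of a $W$ plaquette} & \vec r_3 & \vec r_4 & \vec r_1 & \vec r_2
  \end{array}
\end{equation}
Going anticlockwise round a plaquette, the increments along the sides are $\delta z=\pm e^{i\alpha}$ and $\delta\bar z=\pm e^{-i\alpha}$. The sign is $+$ when the side is run from its dual site to its spin site, so it alternates. If $\theta$ is not a real number in $(0,\pi)$, we take these formulas and~\eqref{eq:angles} as definitions.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.1]
  \draw[dashed] (0,1)--(-1,0)--(0,-1)--(1,0)--cycle;
  \draw[blue,thick] (0,1)--(0,-1);
  \draw[tail] (-2.8,0)--(-1,0); \draw[tail] (-1,0)--(1,0);
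  \node[site,label=above:$v$] at (0,1) {}; \node[site,label=below:$w$] at (0,-1) {};
  \node[dual,label=below left:$d$] at (-1,0) {}; \node[dual,label=right:$d'$] at (1,0) {};
  \node at (-2.3,0.3) {$\gamma_0$};
  \node at (-0.7,0.7) {$\vec r_1$}; \node at (-0.7,-0.7) {$\vec r_2$};
  \node at (0.72,-0.7) {$\vec r_3$}; \node at (0.72,0.7) {$\vec r_4$};
  \begin{scope}[xshift=6.8cm]
    \draw[dashed] (0,1)--(-1,0)--(0,-1)--(1,0)--cycle;
    \draw[blue,thick] (-1,0)--(1,0);
    \draw[tail] (-3.6,-1)--(-2,-1); \draw[tail] (-2,-1)--(0,-1);
    \draw[tail] (-2,-1)--(-2,1); \draw[tail] (-2,1)--(0,1);
    \node[site,label=left:$v$] at (-1,0) {}; \node[site,label=right:$w$] at (1,0) {};
    \node[dual,label=below:$d$] at (0,-1) {}; \node[dual,label=above:$d'$] at (0,1) {};
    \node[dual] at (-2,-1) {}; \node[dual] at (-2,1) {};
    \node at (-3.1,-0.7) {$\gamma_0$};
    \node at (-0.75,0.62) {$\vec r_1$}; \node at (-0.75,-0.62) {$\vec r_2$};
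    \node at (0.72,-0.7) {$\vec r_3$}; \node at (0.72,0.7) {$\vec r_4$};
  \end{scope}
\end{tikzpicture}
\caption{A $\bW$ plaquette (left) and a $W$ plaquette (right), with the tails ending at $d$ and $d'$.}
\label{fig:plaq}
\end{figure}

\section{Non-local Operators}\label{sec:NL}

\subsection{The four half-currents}

Fix two signs $\ep,\eta\in\{1,-1\}$, and attach to each rapidity line the numbers
\begin{equation}\label{eq:glk}
  g=e^{-i(\ep\phi+\eta\bar\phi)/N}\,,\qquad
  \lambda=e^{-i\ep(\eta u+\phi)/N}\,,\qquad
  \kappa=e^{-i\ep(\eta u+\eta\pi-\phi)/N}\,.
\end{equation}
With $\w^{1/2}=e^{i\pi/N}$ and $f=y/(\w^{1/2}x\mu)$, the four cases and their names in~\cite{IW} are
\begin{equation}\label{eq:table}
  \begin{array}{c|c|ccc}
    \text{name} & (\ep,\eta) & g & \lambda & \kappa\\ \hline
    \bar e_0 & (+,+) & f & 1/x & 1/y\\
    e_0 & (-,+) & 1/\mu & x & y\\
    \bar e_1 & (-,-) & 1/f & \w^{1/2}/y & \w^{-1/2}/x\\
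    e_1 & (+,-) & \mu & \w^{-1/2}y & \w^{1/2}x
  \end{array}
\end{equation}

For definiteness, take a finite rectangle of the dual lattice, and keep the edges $e$ that cross its edges. Their endpoints are interior sites if they lie inside the rectangle, and boundary sites otherwise. A \emph{tail} is a path $\gamma$ in the dual rectangle that starts at a marked point of its boundary. Let $n_\gamma(e)$ count its crossings of $e$, with sign $+$ for a step up or to the right, and $-$ otherwise. The tail modifies the weight of a configuration $\ba=\{a_v\}$ to
\begin{equation}\label{eq:tail}
  \cW_\gamma[\ba]=\prod_{e=(v\to w)} G_e^{\,n_\gamma(e)}\,W_e\big(a_v-a_w+\eta\, n_\gamma(e)\big)\,,
  \qquad
  G_e=\begin{cases} g_r/g_s & e\text{ horizontal,}\\ g_rg_s & e\text{ vertical.}\end{cases}
\end{equation}
These are the four disorder operators of~\cite[Section 5]{IW}. If $\vec r$ is the midpoint between the end of $\gamma$ and an adjacent spin site $\sigma$, the half-current $j$ and the parafermion $\cO$ are defined by
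\begin{equation}\label{eq:j}
  \aver{j(\vec r)}=\sum_{\ba}F[\ba]\,\w^{\ep a_\sigma}\,\cW_\gamma[\ba]\,,\qquad
  \cO(\vec r)=e^{-i\ep\eta h\,\alpha(\vec r)}\,j(\vec r)\,,\qquad h=1-\frac1N\,.
\end{equation}
Thus $\cO$ has spin $\ep\eta h$. The function $F$ contains the boundary conditions and any other spin insertions. We do not divide by the partition function, since all our relations are linear.

\subsection{Moving the tail}\label{sec:move}

We recall the standard argument of~\cite{KC,FK}. Let $\gamma_1,\gamma_2$ be tails with the same end, and let $\ell_v$ be the winding number about $v$ of the loop that goes out along $\gamma_1$ and back along $\gamma_2$. On an edge $e=(v\to w)$ we have $n_{\gamma_1}(e)-n_{\gamma_2}(e)=\ell_v-\ell_w$. The factors $G_e$ cancel round the loop, because it has as many steps up as down, and as many right as left. Hence
\begin{equation}\label{eq:move}
  \cW_{\gamma_1}[\ba]=\cW_{\gamma_2}[\ba+\eta\ell]\,.
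\end{equation}
By a shift of the summation variables, the tail in~\eqref{eq:j} can therefore be moved across any site other than $\sigma$ on which $F$ does not depend.

Moving the tail across $\sigma$ produces a power of $\w$, so a convention is needed. We use the tail ordering drawn in~\cite{IW} and shown in Figure~\ref{fig:plaq}.\footnote{We follow the diagrams of~\cite{IW}, from which the equations there are derived. In the verbal definition of tail ordering given there, the two inequalities appear to be interchanged.} Consider the plaquette of an edge $e=(v\to w)$, where $v$ is an interior site and $F$ does not depend on $a_v$. Choose any tail $\gamma_0$ that ends at the dual site south-west of $v$ and does not cross $e$. Continue it to the dual site south-east of $v$ by a step right, and to the one north-east of $v$ by a step up followed by a step right. This defines a tail $\gamma$ ending at $d$ and a tail $\gamma'$ ending at $d'$.

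\section{The Twisted Cauchy-Riemann Equations}\label{sec:CR}

\subsection{An identity for one edge}

We claim that, for all four pairs $(\ep,\eta)$ and all integers $a,b$,
\begin{equation}\label{eq:keyWb}
  \big(\lambda_r\w^{\ep a}-\lambda_s\w^{\ep b}\big)\,\bW_{rs}(a-b)
  = g_rg_s\,\big(\kappa_s\w^{\ep(a+\eta)}-\kappa_r\w^{\ep b}\big)\,\bW_{rs}(a-b+\eta)\,.
\end{equation}
For $(\ep,\eta)=(-,+)$ we have $(g,\lambda,\kappa)=(1/\mu,x,y)$. Multiplication by $\mu_r\mu_s\w^{a+1}$ then turns~\eqref{eq:keyWb} into the definition~\eqref{eq:recWb} at $n=a-b+1$.

It remains to see that the four cases are equivalent. Put $n=a-b$, and apply
\[
  e^{i\ep A}-e^{i\ep B}=2i\ep\, e^{i\ep(A+B)/2}\sin\frac{A-B}{2}
\]
to the two brackets in~\eqref{eq:keyWb}, where
\begin{align*}
  NA&=2\pi a-\eta u_r-\phi_r\,, & NB&=2\pi b-\eta u_s-\phi_s &&\text{on the left,}\\
  NA&=2\pi a+\eta\pi-\eta u_s+\phi_s\,, & NB&=2\pi b-\eta\pi-\eta u_r+\phi_r &&\text{on the right.}
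\end{align*}
The prefactor of the sine on the right is $e^{i\ep(\phi_r+\phi_s)/N}$ times the one on the left. This ratio cancels the $\phi$-dependence of $g_rg_s$, so~\eqref{eq:keyWb} is equivalent to
\begin{equation}\label{eq:sine}
  \bW_{rs}(n)\,\sin\frac{2\pi n+\eta\theta+\phi_s-\phi_r}{2N}
  = e^{-i\eta(\bar\phi_r+\bar\phi_s)/N}\,\bW_{rs}(n+\eta)\,
  \sin\frac{2\pi(n+\eta)-\eta\theta+\phi_s-\phi_r}{2N}\,.
\end{equation}
The sign $\ep$ has disappeared. Replacing $(n,\eta)$ by $(n+\eta,-\eta)$ gives the same equation with its sides exchanged, up to a common non-zero factor. The four cases are thus equivalent, and~\eqref{eq:keyWb} is proved. Equation~\eqref{eq:sine} is the familiar trigonometric form of the weights, which goes back to Baxter (see~\cite[Section 2.3]{AP}).

We used only the recursion~\eqref{eq:recWb}, so we may substitute $(s^*,r)$ for $(r,s)$ as in Section~\ref{sec:crossing}. Since $g_{s^*}=1/g_s$, $\lambda_{s^*}=\w^{\ep\eta}\kappa_s$ and $\kappa_{s^*}=\lambda_s$, this gives
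\begin{equation}\label{eq:keyW}
  \big(\kappa_s\w^{\ep(a+\eta)}-\lambda_r\w^{\ep b}\big)\,W_{rs}(a-b)
  = \frac{g_r}{g_s}\,\big(\kappa_r\w^{\ep(a+\eta)}-\lambda_s\w^{\ep b}\big)\,W_{rs}(a-b+\eta)\,.
\end{equation}

\subsection{Summing over the spins}

Take a plaquette with tails $\gamma,\gamma'$ as in Section~\ref{sec:move}, and write $a=a_v$ and $b=a_w$. Let $\gamma^+$ be $\gamma$ followed by the step from $d$ to $d'$ across $e$. As $\gamma$ does not cross $e$,
\[
  F\,\cW_\gamma=P\,W_e(a-b)\,,\qquad F\,\cW_{\gamma^+}=P\,G_e\,W_e(a-b+\eta)\,,
\]
where $P=P[\ba]$ is the product of $F$ and the factors from all other edges.

On a $\bW$ plaquette, $\gamma'=\gamma^+$. On a $W$ plaquette, the loop out along $\gamma^+$ and back along $\gamma'$ winds once anticlockwise about $v$, and about no other site. By~\eqref{eq:move}, the change of variable $a\to a+\eta$ then replaces $\cW_{\gamma'}$ by $\cW_{\gamma^+}$. Hence $\aver{j(\vec r_m)}$ is the sum over $\ba$ of $P$ times the following entry:
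\[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{c|l|l}
    & \text{$\bW$ plaquette} & \text{$W$ plaquette}\\ \hline
    \vec r_1 & \w^{\ep a}\,\bW_{rs}(a-b) & (g_r/g_s)\,\w^{\ep(a+\eta)}\,W_{rs}(a-b+\eta)\\
    \vec r_2 & \w^{\ep b}\,\bW_{rs}(a-b) & \w^{\ep a}\,W_{rs}(a-b)\\
    \vec r_3 & g_rg_s\,\w^{\ep b}\,\bW_{rs}(a-b+\eta) & \w^{\ep b}\,W_{rs}(a-b)\\
    \vec r_4 & g_rg_s\,\w^{\ep a}\,\bW_{rs}(a-b+\eta) & (g_r/g_s)\,\w^{\ep b}\,W_{rs}(a-b+\eta)
  \end{array}
\]
Up to constant coefficients, the two columns are the four terms of~\eqref{eq:keyWb} and of~\eqref{eq:keyW}. Multiply these identities by $P$ and sum over $\ba$. If the sides are labelled by their directions~\eqref{eq:angles}, the result is the same for both plaquettes:
\begin{equation}\label{eq:four}
  \lambda_r\aver{j_{\nearrow}}-\lambda_s\aver{j_{\searrow}}
  +\kappa_r\aver{j_{\swarrow}}-\w^{\ep\eta}\kappa_s\aver{j_{\nwarrow}}=0\,.
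\end{equation}

\subsection{The equations for the parafermions}\label{sec:thm}

Multiply~\eqref{eq:four} by $e^{i\ep\eta(u_r+u_s)/2N}$. By~\eqref{eq:glk} and~\eqref{eq:angles}, each of $\lambda_r$, $\lambda_s$, $\kappa_r$, $\w^{\ep\eta}\kappa_s$ becomes $e^{i\ep\eta\alpha/N}$, with the angle $\alpha$ of its own side, times the respective twist
\begin{equation}\label{eq:twist}
  e^{-i\ep\phi_r/N}\,,\qquad e^{-i\ep\phi_s/N}\,,\qquad e^{i\ep\phi_r/N}\,,\qquad e^{i\ep\phi_s/N}\,.
\end{equation}
Let $\delta\zeta=\delta z$ if $\ep\eta=1$, and $\delta\zeta=\delta\bar z$ if $\ep\eta=-1$. Then $\delta\zeta\,\cO=\pm e^{i\ep\eta\alpha/N}j$, with signs that alternate like those in~\eqref{eq:four}. This completes the proof of the following result.

\begin{theorem}[Ikhlef and Weston~\cite{IW}]
Let $N\geq2$, let $r,s$ be arbitrary spectral parameters~\eqref{eq:param} on the curve~\eqref{eq:curve}, and let $\cO$ be any of the four parafermions~\eqref{eq:j}, with the conventions of Section~\ref{sec:move}. Then, inside correlation functions,
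\begin{equation}\label{eq:main}
  e^{\frac{i\nu\phi_r}{N}}\delta\zeta_1\,\cO(\vec r_1)+e^{\frac{i\nu\phi_s}{N}}\delta\zeta_2\,\cO(\vec r_2)
  +e^{-\frac{i\nu\phi_r}{N}}\delta\zeta_3\,\cO(\vec r_3)+e^{-\frac{i\nu\phi_s}{N}}\delta\zeta_4\,\cO(\vec r_4)=0\,,
\end{equation}
where $\nu=\ep$ on a $W$ plaquette and $\nu=-\ep$ on a $\bW$ plaquette. For $\bar e_0$ and $\bar e_1$ the spin is $1-1/N$ and $\delta\zeta=\delta z$. For $e_0$ and $e_1$ the spin is $-(1-1/N)$ and $\delta\zeta=\delta\bar z$.
\end{theorem}

We add two remarks.
\begin{enumerate}
\item The equations combine into a contour sum. Let $F$ depend only on boundary spins, and let every tail run from the bottom left corner up the left side and then straight to the right. By~\eqref{eq:move}, these tails give the same values as the ordered tails of each plaquette, so $\aver{\cO}$ is a single function on the sides. The twist~\eqref{eq:twist} depends only on the direction of a side. When~\eqref{eq:main} is summed over a set of plaquettes, the shared sides therefore cancel, and only the boundary of the set remains.
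\item The proof uses the recursion on the edge $e$ only, and~\eqref{eq:move} only for the loop round $v$. The shape of the domain is thus irrelevant, and the other edges may carry arbitrary functions of their spin differences, for instance further tails. Each rapidity line may also have its own parameters. A tail then collects $g$ or $1/g$ as it crosses a line from the left or from the right, and these factors still cancel round a loop.
\end{enumerate}

\section{Conservation of the Quantum Group Currents}\label{sec:QG}

We now show that~\eqref{eq:keyWb} and~\eqref{eq:keyW} also give the algebraic statement from which~\cite{IW} starts. Let $V_{rr'}=\mathbb{C}^N$ have basis $\ket a$, with $X\ket a=\w^a\ket a$ and $Z\ket a=\ket{a-1}$. Define
\begin{equation}\label{eq:rep}
  \begin{gathered}
    \Theta_{rr'}=g_rg_{r'}Z^{-\eta}\,,\qquad J_{rr'}=X^{\ep}\,(\lambda_{r'}-\kappa_r\Theta_{rr'})\,,\\
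    \Delta(\Theta)=\Theta\otimes\Theta\,,\qquad \Delta(J)=J\otimes1+\Theta\otimes J\,.
  \end{gathered}
\end{equation}
Inserting the rows of~\eqref{eq:table} gives the cyclic representation in the conventions of~\cite[Section 4]{IW}. Up to constant factors, $J$ represents $\bar e_0=t_0f_0$, $e_0$, $\bar e_1=t_1f_1$ and $e_1$, while $\Theta$ represents $t_0z_0^{-1}$, $t_0z_0$, $t_1z_1^{-1}$ and $t_1z_1$. A string of $\Theta$'s is a tail, and the two terms of $J$ are half-currents. The R-matrix is $\check R=S_{r's}(T_{r's'}\otimes T_{rs})S_{rs'}$, where
\[
  T_{rs}\ket a=\sum_b\bW_{rs}(a-b)\ket b\,,\qquad S_{rs}\ket{a,b}=W_{rs}(a-b)\ket{a,b}\,.
\]

The coefficient of $\ket b$ in $(T_{rs}J_{sr}-J_{rs}T_{rs})\ket a$ is the difference of the two sides of~\eqref{eq:keyWb}. Since $T_{rs}$ also commutes with $Z$, it intertwines $J$ and $\Theta$ from $V_{sr}$ to $V_{rs}$. Next, on $V_{rr'}\otimes V_{ss'}$,
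\begin{align*}
  \Delta(J)\ket{a,b}={}&\lambda_{r'}\w^{\ep a}\ket{a,b}
  +g_rg_{r'}\big(\lambda_{s'}\w^{\ep b}-\kappa_r\w^{\ep(a+\eta)}\big)\ket{a+\eta,b}\\
  &-g_rg_{r'}g_sg_{s'}\kappa_s\,\w^{\ep(b+\eta)}\ket{a+\eta,b+\eta}\,.
\end{align*}
The first and last terms preserve $a-b$ and are symmetric in $r$ and $s'$, and the same is true of $\Delta(\Theta)$. For the middle term, \eqref{eq:keyW} says that moving it past $S_{rs'}$ exchanges $r$ and $s'$. So $S_{rs'}$ intertwines $V_{rr'}\otimes V_{ss'}$ with $V_{s'r'}\otimes V_{sr}$. Composing the three maps
\[
  V_{rr'}\otimes V_{ss'}\longrightarrow V_{s'r'}\otimes V_{sr}\longrightarrow V_{r's'}\otimes V_{rs}\longrightarrow V_{ss'}\otimes V_{rr'}
\]
gives $\check R\,\Delta(J)=\Delta(J)\,\check R$ and $\check R\,\Delta(\Theta)=\Delta(\Theta)\,\check R$. These relations, due to~\cite{DJMM}, express the conservation and the path independence of the Bernard-Felder currents.

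\section{Physical Interpretation}\label{sec:phys}

Two lattice relations in~\cite[Section 6]{IW} underlie the comparison made there with perturbed conformal field theory. That comparison is a physical argument about the scaling limit, and we do not claim to prove it. The lattice relations themselves follow quickly. We take $\ep=\eta=1$ and a $W$ plaquette, and set $t_1=t_3=-ie^{i\theta}$ and $t_2=t_4=1/t_1$. Writing $\alpha_m=\alpha(\vec r_m)$, we have
\begin{equation}\label{eq:t}
  \delta z_m\,e^{i\alpha_m}=it_m\,,\qquad \delta z_m\,e^{-3i\alpha_m}=-it_m^{-1}\,.
\end{equation}

\subsection{The vicinity of the FZ point}

At the FZ point $\phi=\bar\phi=0$, the twists and the factors $g$ equal $1$, and~\eqref{eq:main} is the equation of~\cite{RajCardy}. In general, the curve~\eqref{eq:curve} gives $\sin\phi=-k\sin u$, $k'\sin\bar\phi=-ik\cos u$ and $k'\cos\bar\phi=\cos\phi$. Near the FZ point, and up to terms of third order in $(\phi_s,\bar\phi_s)$, it follows that $\phi_r=\phi_s\cos\theta+i\bar\phi_s\sin\theta$. To the same accuracy, the twist on side $m$ is
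\[
  \exp\big(-ic_+e^{i\alpha_m}-ic_-e^{-i\alpha_m}\big)\,,\qquad c_\pm=\frac{e^{\pm i\theta/2}(\phi_s\pm\bar\phi_s)}{2N}\,.
\]
We expand the exponential, divide~\eqref{eq:main} by $1-c_+c_-$, and use~\eqref{eq:t}. With $\cO^{(\rho)}_m=e^{-i\rho\alpha_m}j(\vec r_m)$, we obtain, up to third order,
\begin{equation}
  \sum_{m}\delta z_m\,\cO^{(h)}_m=\sum_m\Big[-c_+t_m\,\cO^{(h)}_m+c_-t_m^{-1}\,\cO^{(h-2)}_m
  +\frac i2\big(c_+^2t_m-c_-^2t_m^{-1}\big)\,\cO^{(h-1)}_m\Big]\,.
\end{equation}
This is the expansion of~\cite[Section 6.1]{IW}, except that we find a factor $1/2$ in the quadratic terms. The factor does not affect the interpretation given there.

\subsection{The Ising case}

Let $N=2$, and let $j_m$ be the half-current at $\vec r_m$ defined with $g_r=g_s=1$. At the FZ point with angle $\theta'$, \eqref{eq:recW} gives $W(1)=\tan\frac{\pi-\theta'}4$. Every Ising weight $W(1)=e^{-2K_1}$ with $K_1>0$ has this form, with $\tan(\theta'/2)=\sinh2K_1$ and $0<\theta'<\pi$. By the second remark of Section~\ref{sec:thm}, the untwisted equation with angle $\theta'$ holds at any temperature:
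\[
  e^{i\theta'/4}(j_3-ij_1)=e^{-i\theta'/4}(j_4+ij_2)\,.
\]
This is a form of the classical propagation equation for Ising fermions (see~\cite{CHM}). Call the common value $C$. Now embed the plaquette with any angle $\theta\in(0,\pi)$, and put $\psi_m=e^{-i\alpha_m/2}j_m$ and $\bar\psi_m=e^{i\alpha_m/2}j_m$. Then
\[
  \sum_m\delta z_m\,\psi_m=-2iC\sin\frac{\theta'-\theta}4\,,\qquad
  -i\sum_m t_m^{-1}\,\bar\psi_m=-2iC\sin\frac{\theta'+3\theta}4\,,
\]
and so, exactly,
\begin{equation}\label{eq:dirac}
  \sum_m\delta z_m\,\psi_m=-iM\sum_m t_m^{-1}\,\bar\psi_m\,,\qquad
  M=\frac{\sin[(\theta'-\theta)/4]}{\sin[(\theta'+3\theta)/4]}\,.
\end{equation}
The elliptic parameterisation of~\cite{IW} has $\sinh2K_1=\operatorname{sn}\beta/\operatorname{cn}\beta$ and $\theta=\pi\beta/K$, where $\beta=\beta_s-\beta_r$ and $K$ is the complete elliptic integral. The Fourier series of the Jacobi amplitude gives $\theta'=2\operatorname{am}\beta=\theta+4p\sin\theta+O(p^2)$, where $p$ is the nome. Hence $M=p+O(p^2)$, and~\eqref{eq:dirac} is the discrete massive Dirac equation of~\cite{RivaCardy,IW}. Taking $\ep\eta=-1$ gives the conjugate equation.

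\section{Conclusions}\label{sec:conclu}

The eight twisted Cauchy-Riemann equations of the chiral Potts model all come from the recursion~\eqref{eq:recWb}. Its trigonometric form~\eqref{eq:sine} accounts for the four parafermions. Crossing symmetry and the shift of a single spin account for the two plaquettes. The quantum group led Ikhlef and Weston to the correct tail factors $g$. Once these are known, it is not needed for the proof, and the conservation of its currents follows from the same identity for one edge.

\end{document}
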